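\documentclass{article}
\usepackage{mathtools,amsmath,amsthm,amssymb,enumerate}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\Sp}{\mathrm{Sp}}

\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\begin{center}
{\Large\bf Almost all even unimodular lattices are determined by their theta series of degree five}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{8mm}
\begin{center}
\begin{minipage}{.8\textwidth}
{\small We prove that almost every positive-definite even unimodular lattice of large rank is determined up to isometry by its Siegel theta series of degree $5$. In each fixed degree we also find the optimal exponent for the number of random lattices whose theta series are linearly independent.}
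\end{minipage}
\end{center}

\footnotetext{Mathematics Subject Classification 11F27 -- 11F46 -- 11E45 -- 11H55}
\vspace*{8mm}

\section{Introduction}

Let $I\!I_{m,0}$ be the set of isometry classes of positive-definite even unimodular lattices of rank $m$, where $8\mid m$. For such a lattice $L$ and a symmetric $g\times g$ matrix $T$ we write $r_L(T)$ for the number of $g$-tuples in $L$ with Gram matrix $T$. These numbers are the Fourier coefficients of the \emph{theta series of degree $g$}
\[ \theta_L^{(g)}(\tau)\coloneqq\sum_T r_L(T)e^{\pi i\tr(T\tau)}, \]
a Siegel modular form of weight $m/2$ for $\Sp_{2g}(\Z)$.

It is a classical problem to find the degree from which on theta series distinguish lattices, or even become linearly independent. The two lattices of rank $16$ have the same theta series up to degree $3$ and different ones in degree $4$ \cite{Witt,Igusa,Kneser}. In rank $24$ linear independence begins in degree $12$ \cite{BFW}. In general degree $m-1$ suffices \cite{Kitaoka}. M\"uller \cite{Mueller} deduced from Arthur's multiplicity formula that the least degree $g_m$ of linear independence satisfies $m/2\leq g_m\leq 3m/4$ for $m\geq24$, and the non-vanishing theorem of Jin \cite{Jin} makes the second inequality strict. All these general bounds grow linearly with the rank. We show that a typical lattice is already recognized in a degree that does not depend on $m$.

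We give $I\!I_{m,0}$ the probability measure $\Prob$ proportional to $1/|\Aut(L)|$. An event holds \emph{with high probability} if its probability tends to $1$ as $m\to\infty$.

\begin{thm}\label{thm:main}
With high probability $L\in I\!I_{m,0}$ has the following property: every positive-definite lattice $L'$ with $\theta_{L'}^{(5)}=\theta_L^{(5)}$ is isometric to $L$.
\end{thm}

For linear independence the same methods give

\begin{thm}\label{thm:indep}
Fix $g\geq1$ and $\varepsilon>0$. If $M\leq m^{g(g+1)/2-\varepsilon}$ lattices are drawn independently from $I\!I_{m,0}$, then with high probability their theta series of degree $g$ are linearly independent.
\end{thm}

The exponent is optimal, because the space of Siegel modular forms of degree $g$ and weight $m/2$ has dimension $O(m^{g(g+1)/2})$.

\begin{rem}
Wang and Yi \cite[Theorem 1.1]{WangYi} proved that $|I\!I_{m,0}|\sim2\mathfrak m$, where $\mathfrak m$ is the mass of the genus. No class has probability above $1/(2\mathfrak m)$. Hence Theorem \ref{thm:main} also holds for a proportion $1-o(1)$ of the classes counted without weights.
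\end{rem}

\begin{rem}\label{rem:one}
A generic real lattice is determined by its theta series of degree $1$ \cite{Wolpert}. In $I\!I_{m,0}$ this fails with high probability (see the end of Section \ref{sec:proof}). So the least degree for which Theorem \ref{thm:main} holds lies between $2$ and $5$. We do not decide the degrees $2$, $3$ and $4$, and we do not improve the bounds for $g_m$.
\end{rem}

Our proofs are unconditional and start from Siegel's mean value formula. We label short vectors of $L$ by quaternary forms which $L$ represents only once up to sign. A fifth vector then reads off the coordinates of a labelled vector. Only polynomially many vectors can be labelled in this way, and the main difficulty is to show that so few vectors generate $L$ over $\Z$. This is the content of

\begin{thm}\label{thm:gen}
There is an even integer $a=\frac{m}{2\pi e}+O(\log m)$ such that, with high probability, $L\in I\!I_{m,0}$ has $O(m^{6.3})$ vectors of norm $a$ and is generated by them.
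\end{thm}

For Haar-random real lattices, Rogers' formula \cite{Rogers} was used by S\"odergren \cite{Soedergren} to describe a fixed number of shortest vectors and by Kim \cite{Kim} to describe a small multiple of $m$ of them. Section \ref{sec:config} starts with a discrete analogue of these ideas. Labelling a random structure from a few distinguished points is familiar from graphs \cite{BES}, and the vector sums that serve as our coordinates appear in the isometry test of Plesken and Souvignier \cite{PS}. Section \ref{sec:Siegel} provides the analytic tools, Section \ref{sec:relations} proves Theorem \ref{thm:gen}, and Theorems \ref{thm:main} and \ref{thm:indep} are proved in Section \ref{sec:proof}.

\section{Siegel's mean value formula}\label{sec:Siegel}

From now on $m$ is large, and $c,C$ are positive constants independent of $m$ that may change from line to line. We regard $L$ as a lattice in $\R^m$, call $x^2=(x,x)$ the norm of $x$ and write $L(t)$ for the set of vectors of norm $t$.

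For a positive-definite real matrix $G$ of size $k$ put
\[ w(G)\coloneqq\frac{2^k\pi^{mk/2-k(k-1)/4}}{\prod_{j=0}^{k-1}\Gamma\left(\frac{m-j}{2}\right)}(\det G)^{(m-k-1)/2}, \]
and put $w(G)=0$ for all other symmetric matrices. This is the Wishart density:
\begin{equation}\label{eq:wishart}
\int F(G)w(G)\prod_{i\leq j}\mathrm dG_{ij}=2^k\int_{\R^{m\times k}}F(X^TX)\,\mathrm dX.
\end{equation}
With $a_0\coloneqq m/(2\pi e)$, Stirling's formula gives for bounded $k$
\begin{equation}\label{eq:stirling}
w(t)\asymp m^{-1/2}(t/a_0)^{m/2-1},\qquad w(G)=m^{O(1)}\det(G/a_0)^{(m-k-1)/2}.
\end{equation}
Let $a$ and $b$ be the least even integers with $w(a)\geq m^{6.3}$ and $w(b)\geq m^{0.01}$. Both are $a_0+O(\log m)$, and $w(b)\asymp m^{0.01}$. Throughout we write
\[ N\coloneqq w(a)\asymp m^{6.3},\qquad S\coloneqq L(a). \]

\begin{thm}[Siegel \cite{Siegel35,Siegel39}, see also (4.2) and (4.5) in \cite{WangYi}]
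Let $G$ be an even positive-definite matrix of size $k<m/2-1$. Then
\[ \E\, r_L(G)=w(G)\sum_{R\in\Sym_k(\Q)/\Sym_k(\Z)}[\Z^k:\Lambda_R]^{-m/2}e^{\pi i\tr(GR)}, \]
where $\Lambda_R=\{u\in\Z^k\mid Ru\in\Z^k\}$.
\end{thm}

The class of $R$ is a homomorphism $\Z^k/\Lambda_R\to(\Q/\Z)^k$, so a sublattice $\Lambda$ arises from at most $[\Z^k:\Lambda]^k$ classes. The series is therefore majorized by $\sum_\Lambda[\Z^k:\Lambda]^{k-m/2}=\prod_{j=0}^{k-1}\zeta(m/2-k-j)$. Hence, uniformly in $G$,
\begin{equation}\label{eq:siegel}
\E\, r_L(G)=\big(1+O(2^{-m/10})\big)w(G)\qquad\text{for }k\leq m/5.
\end{equation}
The next two lemmas handle sums of $w$ over integral matrices.

\begin{lem}\label{lem:riemann}
Let $\kappa\geq4$ and $\sqrt\kappa\leq h\leq\kappa/2$. Let $f(t)=\max(0,1-(t-t_0)^2/h^2)^\kappa$ and let $P$ be entire with $|P|\leq1$ on the disc $|t-t_0|\leq h$. Then
\[ \sum_{t\in\Z}f(t)P(t)=\int_\R f(t)P(t)\,\mathrm dt+O\big(he^{-h^2/\kappa}\big). \]
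\end{lem}
\begin{proof}
Let $Q$ be entire and bounded by $1$ on the unit disc, $z\geq0$ and $0<\eta\leq1/2$. On the path $u=x\pm i\eta y$, where $y=1-x^2$ and $-1\leq x\leq1$, we have $|u|\leq1$ and $|1-u^2|\leq ye^{2\eta^2}$. Since $ye^{-ty}\leq(1+t)^{-1}$ for $t\geq0$, moving to this path gives
\begin{equation}\label{eq:contour}
\Big|\int_{-1}^1(1-u^2)^\kappa Q(u)e^{\pm izu}\,\mathrm du\Big|\leq4e^{2\kappa\eta^2}(1+z\eta/\kappa)^{-\kappa}.
\end{equation}
Take $\eta=h/\kappa$, so that $\kappa\eta^2\geq1$. By Poisson summation the error is
\[ \ll he^{2\kappa\eta^2}\sum_{l\geq1}(1+2\pi l\eta^2)^{-\kappa}\ll he^{2\kappa\eta^2}(1+2\pi\eta^2)^{-\kappa}, \]
and $\log(1+2\pi\eta^2)\geq3\eta^2$.
\end{proof}

Let $\mathcal Z_k$ be the group of integral symmetric $k\times k$ matrices with zero diagonal. The following bound comes from a variant of the Lipschitz--Siegel summation formula.

\begin{lem}\label{lem:lipschitz}
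Let $k\leq0.19m$ and $A,G_0\in\Sym_k(\R)$ with $A\geq1$. Then
\[ \sum_{\substack{G\in G_0+\mathcal Z_k\\ \tr(AG)\leq(k+3)a}}w(G)\leq C^mN^k(\det A)^{-0.308m}. \]
\end{lem}
\begin{proof}
Put $\alpha=m/(2\pi a)\in(2,3)$. Let $\mathcal U_k$ be the group of symmetric matrices with real diagonal and integral off-diagonal entries, equipped with the product of Lebesgue and counting measure. By \eqref{eq:wishart} we have $\int w(G)e^{-\pi\tr(ZG)}\mathrm dG=2^k\det(Z)^{-m/2}$ for $\Rea Z>0$. Fourier inversion on the diagonal and Poisson summation off the diagonal give
\[ \sum_{G\in G_0+\mathcal Z_k}w(G)e^{-\pi\alpha\tr(AG)}\leq\alpha^{-km/2}\int_{\mathcal U_k}|\det(A+iU/\alpha)|^{-m/2}\mathrm dU. \]
We have $|\det(A+iU/\alpha)|\geq\det A$. The left side of this inequality also increases with $A$, because $\Rea(A+iU/\alpha)^{-1}>0$. So the sum in the lemma is at most
\[ e^{3m/2}(e/\alpha)^{km/2}(\det A)^{-0.308m}I_k(0.192m), \]
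where $I_k(\sigma)\coloneqq\int_{\mathcal U_k}|\det(1+iU/\alpha)|^{-\sigma}\mathrm dU$. As $(e/\alpha)^{m/2}\ll N\sqrt m$, it remains to prove $I_k(\sigma)\leq(C/\sqrt m)^k$ for $\sigma\geq k+m/500$.

Write $U=\left(\begin{smallmatrix}U'&u\\u^T&\tau\end{smallmatrix}\right)$ and $D=(1+U'^2/\alpha^2)^{-1}\leq1$. The quotient of $\det(1+iU/\alpha)$ by $\det(1+iU'/\alpha)$ is $i\tau/\alpha$ plus a number independent of $\tau$ with real part $1+u^TDu/\alpha^2$. Integration over $\tau$ therefore produces the factor $O(\sigma^{-1/2})(1+u^TDu/\alpha^2)^{1-\sigma}$. Poisson summation and $D^{-1}\geq1$ show that
\[ \sum_ue^{-tu^TDu}\leq(\det D)^{-1/2}\sum_ue^{-tu^2}\qquad(t>0). \]
The function $(1+y)^{1-\sigma}$ is a positive mixture of the functions $e^{-ty}$, and $(\det D)^{-1/2}=|\det(1+iU'/\alpha)|$. Hence
\[ I_k(\sigma)\leq C\sigma^{-1/2}I_{k-1}(\sigma-1)\sum_{u\in\Z^{k-1}}(1+u^2/9)^{1-\sigma}. \]
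The last sum is at most $2$. Indeed, there are $e^{o(m)}$ vectors with $0<u^2\leq m/\log^2m$, and each contributes at most $(10/9)^{-m/500}$. Any longer vector contributes at most $m^{-m/1000}\prod_j(1+u_j^2/9)^{-1}$, and these terms add up to at most $m^{-m/1000}C^m$. The claim follows by induction on $k$.
\end{proof}

\section{Configurations of short vectors}\label{sec:config}

Call an even integer $t$ \emph{admissible} if $|t-a_0|\leq m/\log m$, and call a vector \emph{short} if its norm is admissible. A \emph{pattern} of size $k$ prescribes admissible values for all diagonal entries of a symmetric $k\times k$ matrix and integral values for some of the other entries. The remaining entries are \emph{free}. A \emph{realization} is a tuple $X=(x_1,\hdots,x_k)\in L^k$ whose Gram matrix has the prescribed entries and for which $x_i\neq\pm x_j$ if $i\neq j$.

\begin{prp}\label{prp:compare}
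Fix $k$. Consider a pattern of size $k$ and an entire function $P$ of its free entries that is bounded by $e^{o(m)}$ when these have modulus at most $2a_0$. Then
\[ \E\sum_{X}P(X^TX)=\int P(G)w(G)+O(e^{-cm}), \]
where $X$ runs over the realizations and the integral is over the free entries.
\end{prp}
\begin{proof}
By \eqref{eq:stirling} and Hadamard's inequality, $w\leq e^{o(m)}$ on matrices of bounded size with admissible diagonal. A subspace of bounded dimension contains $m^{O(1)}$ short vectors. Passing to maximal linearly independent subtuples and using \eqref{eq:siegel}, we see that each fixed moment of the number of short vectors is at most $e^{o(m)}$.

Let $\mathcal B$ be the event that $L$ contains a non-zero vector of norm at most $a_0/2$, or two linearly independent short vectors with $|(x,y)|\geq a_0/(2k)$. By \eqref{eq:stirling} and \eqref{eq:siegel} it has probability $O(e^{-cm})$, so by the Cauchy--Schwarz inequality it contributes $O(e^{-cm})$. Outside $\mathcal B$, proportional short vectors agree up to sign, and every realization has a diagonally dominant, hence positive-definite, Gram matrix. By \eqref{eq:siegel} the left side is thus $\sum_GP(G)w(G)+O(e^{-cm})$, summed over the integral values of the free entries.

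We replace the sums by integrals one entry at a time. As a function of one off-diagonal entry, $w$ is a multiple of a function $f$ as in Lemma \ref{lem:riemann} with $\kappa=(m-k-1)/2$ and $|t_0|+h\leq2a_0$. If $h\geq a_0/2$, the lemma gives an error $O(e^{-cm})$. Otherwise $\det(G/a_0)\leq(1+o(1))h^2/a_0^2<1/2$ on the support of $f$, so that $w$ itself is $O(e^{-cm})$.
\end{proof}

By \eqref{eq:wishart} the integral has the following meaning. Choose $x_i$ independently and uniformly on the spheres $x_i^2=G_{ii}$. Then the integral is the product of $\prod_iw(G_{ii})$, the joint density of the prescribed inner products, and the conditional mean of $P$. Rotation invariance now gives the

\medskip\noindent\emph{Extension rule.} Suppose that a pattern prescribes the whole Gram matrix $T'$ of a subtuple. Add new vectors and require only that, together with this subtuple, they have a given Gram matrix $T>0$ with admissible diagonal. Then the expected number of realizations is multiplied by $w(T)/w(T')$, up to an error $O(e^{-cm})$. Here $w(T')=1$ for the empty subtuple.
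\medskip

For example, a new vector of norm $t$ with one prescribed inner product contributes a factor $O(w(t)m^{-1/2})$.

\begin{lem}\label{lem:basic}
With high probability the following statements hold.
\begin{enumerate}[(i)]
\item The minimal norm of $L$ exceeds $a_0/2$, and $|(x,y)|\leq m^{2/3}$ for all $x\neq\pm y$ in $L(a)\cup L(b)$.
\item $|S|=N(1+O(m^{-3}))$ and $|L(b)|\geq6$.
\item Different two-element subsets $\{\pm u,\pm v\}$ of $L(b)/\{\pm1\}$ have different values of $|(u,v)|$.
\item $\sum_{x\in S}xx^T=\frac{a|S|}{m}(1+E)$ with $\tr E=0$ and $\tr E^2\leq m^{-4}$.
\end{enumerate}
\end{lem}
\begin{proof}
Statement (i) follows from \eqref{eq:stirling} and \eqref{eq:siegel}. For $t=a,b$, Proposition \ref{prp:compare} shows that $|L(t)|$ has mean $w(t)+o(1)$ and variance $2w(t)+o(1)$, which gives (ii). By the extension rule the expected number of coincidences in (iii) is $O(w(b)^4m^{-1/2})=o(1)$. Finally,
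\[ \frac{|S|^2}{m^2}\tr E^2=\sum_{x,y\in S}\Big(\frac{(x,y)^2}{a^2}-\frac1m\Big). \]
The summand has mean zero on the spheres. So the terms with $x\neq\pm y$ have total expectation $o(1)$, the whole sum has expectation $O(N)$, and (iv) follows from Markov's inequality.
\end{proof}

Let $T_0$ be a possibly empty matrix, and let $\mathcal T$ be a set of even positive-definite matrices of a fixed size with admissible diagonal and upper left block $T_0$. For a tuple $X_0$ in $L$ with Gram matrix $T_0$, let $Z_T(X_0)$ be the number of its extensions to a tuple with Gram matrix $T$, and put $\lambda_T=w(T)/w(T_0)$. If $T_0$ is empty, we count the extensions up to a common sign and put $\lambda_T=w(T)/2$.

\begin{lem}\label{lem:poisson}
Let $\sqrt m\leq K\leq m$ and assume the following for all $T\in\mathcal T$.
\begin{enumerate}[(a)]
\item $w(T_0)$ and $\lambda_T$ are at most $e^{o(K)}$.
\item $w(T')\geq e^{cK}w(T)$ for every principal submatrix $T'$ strictly between $T_0$ and $T$.
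\item Two different extensions of $X_0$ with Gram matrices in $\mathcal T$ never consist of the same vectors up to order and signs.
\end{enumerate}
Let $\widetilde Z_T$ be independent Poisson variables of mean $\lambda_T$. Then for fixed $k$ and all $T_1,\hdots,T_k\in\mathcal T$
\[ \E\sum_{X_0}\prod_{j=1}^kZ_{T_j}(X_0)=w(T_0)\,\E\prod_{j=1}^k\widetilde Z_{T_j}+O(e^{-cK}). \]
\end{lem}
\begin{proof}
It suffices to compare factorial moments. So we count tuples $X_0$ with $k$ different extensions of types $T_1,\hdots,T_k$. Those in which all added vectors differ up to sign contribute $w(T_0)\prod_j\lambda_{T_j}+O(e^{-cm})$ by the extension rule.

In the remaining cases we order the extensions so that the first two share an added vector up to sign, and attach them one after the other. An extension without a new vector can be chosen in $O(1)$ ways. Any other one multiplies the expected number by $O(w(T_j)/w(T'))$, where $T'$ is the submatrix of $T_j$ belonging to its old vectors. By (a) and (b) this factor is at most $e^{o(K)}$. For the second extension it is $O(e^{-cK})$ by (b) and (c).
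\end{proof}

We can now construct the labels.

\begin{prp}\label{prp:tags}
With high probability, for all $v\in L(b)$ and $x\in S$ there are $y,z\in L$ such that the Gram matrix $T$ of $(v,x,y,z)$ satisfies $r_L(T)=2$.
\end{prp}
\begin{proof}
Put $H=m^{0.99}$ and $K=H^2/a_0$. By Lemma \ref{lem:basic} we only need to consider pairs $v,x$ with Gram matrix $T_n=\left(\begin{smallmatrix}b&n\\n&a\end{smallmatrix}\right)$, $|n|\leq m^{2/3}$. We define a set $\mathcal T_n$ of matrices $T$ of size $4$ extending $T_n$, whose entries we name as inner products of $v,x,y,z$. First choose integers
\[ (v,y),\ (x,y),\ (x,z),\ (y,z)\in[H,2H],\qquad(v,z)\in[3H,4H]. \]
The Schur complement $\left(\begin{smallmatrix}p&q\\q&p'\end{smallmatrix}\right)$ of $T_n$ in $T$ differs from the lower right block by $O(K)$. Next choose any even $y^2$ with $p-a_0\in[K/4,K/2]$. Finally let $z^2$ be the least even integer with $\lambda_T\geq m^{-5.92}$. By \eqref{eq:stirling} we then have $pp'-q^2=a_0^2+O(m\log m)$, so that
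\[ p'-a_0=q^2/a_0-(p-a_0)+o(K)\in[K/4,4K]. \]
The bounds on $p$ and $p'$ give condition (b) of Lemma \ref{lem:poisson}, and the ranges of $(v,y)$ and $(v,z)$ give (c). Moreover
\[ \lambda_T\asymp m^{-5.92},\qquad|\mathcal T_n|\asymp H^5K\asymp m^{5.93},\qquad\mu_n\coloneqq\sum_{T\in\mathcal T_n}\lambda_T\asymp m^{0.01}. \]
For fixed $k$ we also have
\begin{equation}\label{eq:pairs}
\E\, r_L(T_n)^k\ll\big(w(b)Nm^{-1/2}\big)^k\ll m^{5.81k}.
\end{equation}
To see this, keep one prescribed inner product for each vector of norm $a$ that occurs and apply the extension rule. Call a quadruple in $L$ a \emph{tag} if its Gram matrix lies in some $\mathcal T_n$.

\emph{Every pair has many tags.} The $2k$-th central moment of a Poisson variable of mean $\mu_n$ is $O(\mu_n^k)$. By Lemma \ref{lem:poisson}, the expected number of pairs $v,x$ with fewer than $\mu_n/2$ tags is $O(m^{2/3+5.81-0.01k})$. This is $o(1)$ for $k=700$.

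\emph{Tags do not overlap.} We claim that with high probability there are no tags $(v',x',y',z')\neq\pm(v,x,y,z)$ with $y'$ or $z'$ in $\{\pm y,\pm z\}$. If exactly one of $y',z'$ lies in this set, we attach the other one last, and by (b) it contributes a factor $O(e^{-cK})$. If both do, the ranges of the inner products exclude that $v'=\pm v$ and $x'=\pm x$ hold simultaneously. So one of $v',x'$ is new. It has norm $a_0+O(\log m)$ and inner product of absolute value at least $H$ with $y$. By \eqref{eq:stirling} it again contributes $O(e^{-cK})$. In both cases the other vectors contribute $m^{O(1)}$, which proves the claim.

\emph{Some tag is unique.} Let $k=100$. Suppose that a pair $v,x$ has at least $3k$ tags, all with $r_L(T)>2$. Sorting them by their Gram matrices, we find $k$ tags of this pair and for each of them a second tag with the same Gram matrix, such that all $2k$ tags differ up to sign. We may assume that they do not overlap. By the extension rule and \eqref{eq:pairs}, the expected number of such configurations is
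\[ \ll\sum_n\Big(\sum_{T\in\mathcal T_n}\lambda_T^2\Big)^km^{5.81(k+1)}\ll m^{2/3+5.81-0.1k}=o(1).\qedhere \]
\end{proof}

Our coordinates will be the inner products with the vectors
\[ \mathbf s_{t,n}(v)\coloneqq\sum_{y\in L(t),\ (v,y)=n}y. \]

\begin{prp}\label{prp:frame}
With high probability the vectors $\mathbf s_{t,n}(v)$, $t,n\in\Z$, span $\R^m$ for every $v\in L(b)$.
\end{prp}
\begin{proof}
Since $\mathbf s_{b,b}(v)=v$, we may project to $v^\perp$. We use the pairs $j=(t,n)$ with $t$ even, $0<n\leq m^{0.8}$ and $\rho_j\coloneqq t-n^2/b\in a_0+[m^{0.8},2m^{0.8}]$. Their number is $J\asymp m^{1.6}$, and $\lambda_j\coloneqq w\left(\begin{smallmatrix}b&n\\n&t\end{smallmatrix}\right)/w(b)\geq1$. Let $u_j$ be the projection of $\mathbf s_j(v)$ multiplied by $\sqrt{(m-1)/(\lambda_j\rho_j)}$. On $v^\perp$ put
\[ Y_j=u_ju_j^T-1,\qquad\Delta(v)=\tr\Big(\sum_jY_j\Big)^4. \]
If the $u_j$ do not span $v^\perp$, then $\Delta(v)\geq J^4$.

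The quantity $\Delta(v)$ is a sum of polynomials in the inner products of at most eight vectors $y$. No two of them are opposite, since $n>0$. We group the terms according to which of the $y$ coincide and apply Proposition \ref{prp:compare}. This gives $\E\sum_v\Delta(v)=w(b)\,\E\widetilde\Delta+o(1)$. Here $\widetilde\Delta$ is the same expression with the projections of the $\mathbf s_j(v)$ replaced by independent random vectors, the $j$-th being a sum of independent uniform vectors of norm $\rho_j$ whose number is Poisson of mean $\lambda_j$.

In this model the $Y_j$ are independent with mean zero, and $\E|u_j|^8\ll m^4$ by Khintchine's inequality. So $\E\tr Y_j^4\ll m^4$, and $\E Y_j^2$ is a scalar of size $O(m)$. Using $\tr(Y_jY_l)^2\leq\tr Y_j^2Y_l^2$ we get $\E\widetilde\Delta\ll Jm^4+J^2m^3$. The expected number of exceptional $v$ is therefore $O(m^{0.01-0.2})$.
\end{proof}

\section{Linear relations among short vectors}\label{sec:relations}

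If $S$ generated a proper sublattice, its vectors would satisfy at least twice as many long relations as a volume count predicts. We will exclude this by bounding the mean number of relations with the sharp constant.

\begin{lem}\label{lem:module}
Let $t\leq0.19m$ and let $\mathcal R\subset\Z^t$ be a primitive sublattice of rank $\nu\in\{1,2\}$, $\nu<t$, with Gram determinant $\det\mathcal R$. The expected number of tuples in $S^t$ whose module of relations equals $\mathcal R$ is at most $C^mN^t(\det\mathcal R)^{-0.308m}$.
\end{lem}
\begin{proof}
Let $k=t-\nu$. After a permutation these tuples have the form $(X,XB)$, where the $k$ columns of $X$ are linearly independent and $B\in\Q^{k\times\nu}$ depends only on $\mathcal R$. Put $A=1+BB^T$ and let $q$ be the index of $\Z^k$ in $\Z^t/\mathcal R$. Then $\det\mathcal R=q^2\det A$. The matrix $G=X^TX$ has diagonal entries $a$ and satisfies $\tr(AG)=ta$. For given $G$ the tuples are representations of a form on $\Z^t/\mathcal R$ of determinant $q^{-2}\det G$. By \eqref{eq:siegel} their expected number is at most $2q^{-(m-k-1)}w(G)$. Now apply Lemma \ref{lem:lipschitz}.
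\end{proof}

Comparing volumes, we see that $\Z^t$ has at most $C^m(1+Y/m)^{m/10}$ vectors of norm at most $Y$ when $t\leq m/5$. A dyadic decomposition gives
\begin{equation}\label{eq:heights}
\sum_{u\in\Z^t,\ u^2\geq Y}(u^2)^{-0.308m}\leq C^mY^{-0.308m}\qquad(1\leq Y\leq m).
\end{equation}
Let $\mathcal G$ be the event that (i) and (ii) of Lemma \ref{lem:basic} hold and that any at most $m^{0.99}$ vectors of $S$, different up to sign, are linearly independent. It holds with high probability. Indeed, by (i) a minimal dependent family has at least $m^{1/4}$ members, so its relation has norm at least $m^{1/4}$. By Lemma \ref{lem:module} and \eqref{eq:heights}, the expected number of such families with at most $m^{0.99}$ members is at most $C^mN^{m^{0.99}}m^{-0.077m}=o(1)$.

Let $R_r$ be the number of $r$-tuples in $S$ that have sum zero and whose members differ up to sign. Let $p_r$ be the density at the origin of a sum of $r$ independent uniform vectors of norm $a$ in $\R^m$.

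\begin{prp}\label{prp:count}
Uniformly for $m^{0.99}\leq r\leq0.19m$ we have
\[ \E(1_{\mathcal G}R_r)\leq N^r\big((1+o(1))p_r+m^{-0.503m}\big). \]
\end{prp}
\begin{proof}
A tuple of rank at most $r-2$ has an initial segment, of length $t$ say, whose module of relations $\mathcal R$ has rank $2$. A reduced basis $u,u'$ of $\mathcal R$ satisfies $\det\mathcal R\geq\frac34u^2u'^2$. On $\mathcal G$ we have $u^2,u'^2\geq m^{0.99}$, and the other members of the tuple can be chosen in at most $2N^{r-t}$ ways. By Lemma \ref{lem:module} and \eqref{eq:heights} these tuples contribute at most $N^rm^{-0.6m}$.

In the remaining tuples the first $k=r-1$ vectors are linearly independent. Their Gram matrix lies in the affine space $\mathcal A$ of symmetric matrices whose diagonal entries and whose sum of all entries equal $a$. By \eqref{eq:siegel} their expected number is $(1+o(1))\Sigma_0$, where $\Sigma_0$ is the sum of $w$ over the integral points of $\mathcal A$. These points form a coset of the lattice $\Gamma\subset\mathcal Z_k$ of matrices with sum zero. A spanning tree in the line graph of the complete graph on $k$ vertices provides a basis $E_1,\hdots,E_d$ of $\Gamma$, with $d\leq m^2$, whose members have the form
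\[ uu'^T+u'u^T,\qquad u=\mathbf e_i,\quad u'=\mathbf e_j-\mathbf e_{j'}\quad(i,j,j'\text{ distinct}). \]
Let $\Sigma_l$ be obtained by integrating $w$ over the first $l$ coordinates with respect to this basis and summing over the others.

We first compute $\Sigma_d$. Let $y$ be a sum of $k$ independent uniform vectors $x_i$ of norm $a$. The density of $y$ on the sphere $y^2=a$ is $p_r$, so $y^2$ has density $p_rN/2$ at $a$. Since $y^2=ka+2\sum_{i<j}(x_i,x_j)$, formula \eqref{eq:wishart} gives $\Sigma_d=N^k\cdot2\cdot p_rN/2=N^rp_r$.

Next we compare $\Sigma_{l-1}$ with $\Sigma_l$. For $G>0$ and $E_l=uu'^T+u'u^T$ we have
\[ \frac{\det(G+tE_l)}{\det G}=(1+tu^TG^{-1}u')^2-t^2(u^TG^{-1}u)(u'^TG^{-1}u'). \]
So on the line $G+\R E_l$ the function $w$ is a multiple of a function $f$ as in Lemma \ref{lem:riemann}, with $\kappa=(m-r)/2\geq0.405m$ and
\[ (u^TG^{-1}u)^{-1/2}(u'^TG^{-1}u')^{-1/2}\leq h\leq a. \]
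If $h\geq m^{0.51}$, the sum along the line is at most $1+m^{-3}$ times the integral. If $h<m^{0.51}$, then at every positive-definite point $G$ of the line one of $u^TG^{-1}u$ and $u'^TG^{-1}u'$ exceeds $m^{-0.51}$. Therefore
\[ w(G)\leq(m^{0.51}/a)^\kappa\big(w(G+auu^T)+w(G+au'u'^T)\big). \]
Let $A$ be the identity plus the matrix with all entries $1$. Then $\det A=r$, and both matrices $G'$ on the right satisfy $\tr(AG')=(k+3)a$. Now $\Sigma_{l-1}$ is an average of sums over cosets of $\Gamma$ in $\mathcal A$. By Lemma \ref{lem:lipschitz}, the lines with $h<m^{0.51}$ contribute at most
\[ C^mN^km^{-0.49\cdot0.405m}m^{-0.99\cdot0.308m}\leq N^rm^{-0.5033m}. \]
Hence $\Sigma_{l-1}\leq(1+m^{-3})\Sigma_l+N^rm^{-0.5033m}$, and the proposition follows by iteration.
\end{proof}

We also need the size of $p_r=\int_{\R^m}\psi^r$, where $\psi$ is the Fourier transform of the uniform measure on the sphere $x^2=a$. By \cite[Chapter XV]{Watson},
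\[ \psi(\xi)=\prod_\gamma(1-4\pi^2a\xi^2/\gamma^2), \]
where $\gamma$ runs over the positive zeros of the Bessel function $J_{m/2-1}$. These exceed $m/2-1$ and satisfy $\sum\gamma^{-2}=1/(2m)$. Put $\beta=2\pi^2a/m$, which tends to $\pi/e$, and $z=4\pi\sqrt a|\xi|/(m-3)$. Then $0\leq\psi\leq e^{-\beta\xi^2}$ for $z\leq1$, and $\psi=e^{-\beta\xi^2+O(1/m)}$ on the ball $\Omega\coloneqq\{|\xi|\leq2\}$. For $z\geq1$, estimate \eqref{eq:contour} with $\kappa=(m-3)/2$ and $\eta=1/10$ gives $|\psi|\leq(1+z/10)^{-m/4}$. So this region contributes $O(e^{-cmr})$ to $p_r$ when $r\geq m^{0.99}$.

Let $s\coloneqq\lfloor0.095m\rfloor$. The Gaussian $e^{-2s\beta\xi^2}$ is concentrated near $\xi^2=m/(4s\beta)<2.3$, which is inside $\Omega$. We conclude that for $r\geq m^{0.99}$
\begin{equation}\label{eq:pr}
p_r\leq2\Big(\frac{\pi}{\beta r}\Big)^{m/2},\qquad p_{2s}\asymp\Big(\frac{\pi}{2\beta s}\Big)^{m/2},\qquad\int_\Omega\psi^{2s}\sim p_{2s}.
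\end{equation}
In particular $p_{2s}\geq C^{-m}m^{-m/2}$.

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Write $S=\{\pm x_1,\hdots,\pm x_M\}$ and $\chi_j=\cos2\pi(x_j,\xi)$. For a vector $\chi\in\R^M$ let $\av_k(\chi)$ be the average of $\prod_{j\in I}\chi_j$ over the $k$-element sets $I$. On the torus $\R^m/L$ define
\[ \Phi(\xi)\coloneqq2^{-M}\sum_{\epsilon\in\{\pm1\}^M}\bigg|\binom Ms^{-1}\sum_{|I|=s}\prod_{j\in I}e^{2\pi i\epsilon_j(x_j,\xi)}\bigg|^2=\sum_{l=0}^sq_l\av_{2l}(\chi). \]
Here $q_l$ is the probability that two random $s$-element sets have $s-l$ common elements. We bound the integral of $\Phi$ from above and from below.

\emph{Upper bound.} On $\mathcal G$ and for $r\leq2s$, the integral of $\av_r(\chi)$ over the torus is $(1+o(1))R_r/N^r$, and it vanishes for $0<r\leq m^{0.99}$. Moreover $q_l\leq\binom sl(3s/N)^{s-l}$. Thus $q_0\leq C^mm^{-0.5035m}=o(p_{2s})$ and $q_l\leq m^{-4(s-l)}$. For $2l\geq m^{0.99}$ we have $p_{2l}/p_{2s}\ll(s/l)^{m/2}$ by \eqref{eq:pr}. This is at most $C^{s-l}$ if $l\geq s/2$, and at most $m^{0.005m}$ in any case. So the terms with $l<s$ are negligible, and Proposition \ref{prp:count} gives
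\begin{equation}\label{eq:upper}
\E\Big(1_{\mathcal G}\int_{\R^m/L}\Phi\Big)\leq(1+o(1))p_{2s}.
\end{equation}

\emph{Lower bound.} Let $\omega$ be the probability measure on $\Omega$ proportional to $\psi^{2s}$. It is rotation invariant, so
\[ \int\Big(\sum_{x\in S}\big(\cos2\pi(x,\xi)-\psi(\xi)\big)\Big)^2\mathrm d\omega=\sum_{x,y\in S}\Big(\widehat\omega(x-y)-\int\psi^2\mathrm d\omega\Big). \]
The summand on the right has mean zero on the spheres. Also $\widehat\omega(u)$ is a power series in $u^2$ majorized by $\exp(8\pi^2u^2/m)$. By Proposition \ref{prp:compare} the expectation of the sum is $O(N)$. Hence, with high probability, $F\coloneqq\av_1(\chi)$ equals $\psi+O(m^{-2})$ outside a set of $\omega$-measure $o(1)$. At the remaining points $F\gg1$ and $F^{2s}\sim\psi^{2s}$.

Put $\delta_j=\chi_j-F$. These numbers have mean $0$ and mean square at most $1$. By the inequality of arithmetic and geometric means, $\prod_j|1+\zeta\delta_j|^2\leq(1+|\zeta|^2)^M$ for complex $\zeta$. Cauchy's estimate on the circle $|\zeta|^2=k/M$ gives $|\av_k(\delta)|\leq(ek/M)^{k/2}$. As $s^3=o(M)$, we obtain at the same points
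\[ \av_s(\chi)=\sum_{k=0}^s\binom skF^{s-k}\av_k(\delta)\sim F^s. \]
By the Cauchy--Schwarz inequality $\Phi\geq\av_s(\chi)^2$. Together with \eqref{eq:pr} this shows that with high probability
\begin{equation}\label{eq:lower}
\int_\Omega\Phi\geq(1-o(1))p_{2s}.
\end{equation}

\emph{Conclusion.} On $\mathcal G$ the minimal norm of $L$ is large, so $\Omega$ embeds into the torus. Suppose that $S$ does not generate $L$. Since $L$ is unimodular, there is a $\xi_0\notin L$ with $(x,\xi_0)\in\Z$ for all $x\in S$. We may assume that its distance from $L$ exceeds $4$: otherwise translate it into the ball of radius $4$ and pass to a multiple whose length lies in $(4,8]$. Then $\Omega$ and $\Omega+\xi_0$ are disjoint in the torus, while $\Phi(\xi+\xi_0)=\Phi(\xi)$. So $\int_{\R^m/L}\Phi\geq2\int_\Omega\Phi$. Comparing \eqref{eq:upper} and \eqref{eq:lower} we find
\[ 1+\Prob(S\text{ does not generate }L)\leq1+o(1). \]
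The size of $S$ is given by Lemma \ref{lem:basic}.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}

Let $L$ satisfy the conclusions of Theorem \ref{thm:gen}, Lemma \ref{lem:basic} and Propositions \ref{prp:tags} and \ref{prp:frame}, and let $L'$ be a positive-definite lattice with $\theta_{L'}^{(5)}=\theta_L^{(5)}$. We record three observations.
\begin{enumerate}[1)]
\item Padding with zeros shows that $r_{L'}(T)=r_L(T)$ for all $T$ of size at most $5$. In particular $L'$ is even. The asymptotic number of lattice points in a ball shows that $L'$ is unimodular of rank $m$.\label{obs:same}
\item Let $(v,x,y,z)\in L^4$ have Gram matrix $T$ with $r_L(T)=2$. Then $L'$ has exactly two quadruples $\pm(v',x',y',z')$ with this Gram matrix. For all integers $t,n,l$ the number of $u\in L(t)$ with $(v,u)=n$ and $(x,u)=l$ equals the corresponding number for $L'$, $v'$ and $x'$. Indeed, both are half of the same sum of Fourier coefficients of $\theta_L^{(5)}$, taken over matrices with upper left block $T$.\label{obs:counts}
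\item By Observation \ref{obs:same}, statement (iii) of Lemma \ref{lem:basic} also holds for $L'$, and $|L'(b)|\geq6$. Two different two-element sets have at most one common element. So a vector of $L'(b)$ is determined up to sign by the set of its inner products with the vectors of $L'(b)$.\label{obs:base}
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $v\in L(b)$. For each $x\in S$ choose a quadruple as in Proposition \ref{prp:tags} and a corresponding quadruple $(v',x',y',z')$ in $L'$. By Observation \ref{obs:counts}, the inner products of $v'$ with $L'(b)$ are those of $v$ with $L(b)$. By Observation \ref{obs:base} we may therefore choose the signs so that $v'$ does not depend on $x$. Multiplying the numbers in Observation \ref{obs:counts} by $l$ and summing over $l$, we obtain
\[ (x,\mathbf s_{t,n}(v))=(x',\mathbf s_{t,n}(v'))\qquad\text{for all }x\in S\text{ and }t,n\in\Z, \]
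where the sums on the right are formed in $L'$. By Theorem \ref{thm:gen} and Proposition \ref{prp:frame} this array has rank $m$. So the $x'$ span $L'\otimes\R$, and so do the $\mathbf s_{t,n}(v')$. It follows that every linear relation among the $x$ also holds among the $x'$. Thus $x\mapsto x'$ extends to a linear isomorphism $\varphi$ of the ambient spaces. As $S$ generates $L$, we have $\varphi(L)\subset L'$ and hence $|\det\varphi|\geq1$.

It remains to show that $\varphi$ is an isometry. Let $E$ be as in Lemma \ref{lem:basic}, and let $\beta_j>0$ be the eigenvalues of $(1+E)^{1/2}\varphi^T\varphi(1+E)^{1/2}$. Since $\varphi$ preserves the norm of each $x\in S$, their sum is $m$. Therefore
\[ \sum_j(\beta_j-1-\log\beta_j)\leq-\log\det(1+E)\leq\tr E^2\leq m^{-4}. \]
So $\beta_j=1+O(m^{-2})$, and $\varphi^T\varphi-1$ has operator norm $O(m^{-2})$. For $x_1,x_2\in S$ the integer $(x_1',x_2')-(x_1,x_2)$ is then $O(1/m)$ and must vanish. Hence $\varphi$ is an isometry, and $\varphi(L)=L'$ because both lattices are unimodular.
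\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:indep}]
For a small fixed $\delta>0$ put $H=m^{1-\delta}$ and $K=H^2/a_0$. Let $\mathcal T$ be the set of even matrices of size $g$ with off-diagonal entries in $[H,H+H/\log m]$ and with
\[ \frac{jK}{\sqrt{\log m}}<T_{jj}-a_0-\frac{g-1}{2}K<\frac{(j+1)K}{\sqrt{\log m}}\qquad(1\leq j\leq g). \]
If $\delta$ is small enough, then $d\coloneqq|\mathcal T|\geq Mm^{\varepsilon/2}$. We expand $\log\det(T/a_0)$ to second order and use \eqref{eq:stirling}. This gives $\log w(T)\asymp K/\sqrt{\log m}$, and
\[ \log w(T')=\frac{\pi e}{2}l(g-l)K+o(K) \]
for a principal submatrix $T'$ of size $l$. The diagonal entries increase and the other entries are positive. So Lemma \ref{lem:poisson} applies with $T_0$ empty.

Let $L_1,\hdots,L_M$ be the random lattices and let $W$ be the $M\times d$ matrix with entries $(r_{L_j}(T)-w(T))/\sqrt{2w(T)}$. Theta series have constant term $1$. A linear relation among them is therefore a relation among the rows of $W$, and it forces $\tr(WW^T/d-1)^{2k}\geq1$ for all $k\geq1$.

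Fix $k$. By Lemma \ref{lem:poisson} we may compute the expectation of this trace, up to $o(1)$, as if the entries of $W$ were independent with mean $0$, variance $1$ and bounded higher moments. Expand $\tr(WW^T-d)^{2k}$ into cyclic products of $2k$ factors $W_{jT}W_{j'T}-\delta_{jj'}$. In a product with non-zero mean, each column index occurs in at least two factors and each entry of $W$ at least twice. So there are at most $k$ columns. The entries form a connected bipartite graph with at most $2k$ edges, so there are at most $2k+1$ rows and columns in total. Hence
\[ \E\tr(WW^T/d-1)^{2k}\ll M(M/d)^k+o(1), \]
which tends to $0$ when $k$ is large enough.
\end{proof}

We finish with the claim of Remark \ref{rem:one}. The modular form $\theta_L^{(1)}$ is determined by the numbers $|L(t)|$ with $t\leq m/12$. A packing argument bounds each of them by $(1+\sqrt{2t})^m\leq m^{m/2}$. So at most $m^{(1/48+o(1))m^2}$ different series occur. On the other hand, the Minkowski--Siegel mass formula gives $\mathfrak m=m^{(1/4+o(1))m^2}$. The classes determined by their theta series of degree $1$ therefore have total probability $o(1)$.

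\end{document}
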